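\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\setlist[enumerate]{label=\textup{(\arabic*)},itemsep=1pt}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fpr}{\bar{\mathfrak{p}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Ab}{\breve{A}_{\fp}}
\newcommand{\Fb}{\breve{F}_{\fp}}
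\newcommand{\lau}{(\!(\pi)\!)}
\newcommand{\laue}{(\!(\pi^{1/e})\!)}

\begin{document}
\title{\bfseries Local monodromy of $A$-motives:\\ independence of the prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mornev proved that deep ramification subgroups act trivially on the Tate modules of a Drinfeld module over a local field. We find the exact threshold for an arbitrary $A$-motive. It is a rational number that does not depend on the prime.

We then treat the whole algebraic monodromy group. Outside an explicit finite set of primes this group, its ramification filtration and its Frobenius elements are independent of the prime. At each prime of the set independence fails, and so does quasi-unipotence of inertia. The set is empty for Drinfeld modules but can be arbitrary for motives of rank~$2$.

For Drinfeld modules we also prove two sharp conductor bounds. One is in terms of the Newton polygon and needs no hypothesis on the reduction. The other is in terms of the volume of the period lattice and has the best possible constant.
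\end{abstract}

\section*{Introduction}

Let $F$ be a global function field of characteristic $p$ with field of constants $\Fq$, and let $A\subset F$ be the ring of functions regular outside a place $\infty$. Let $K=k\lau$ be a local field with valuation $v$ and an $\Fq$-algebra homomorphism $\iota\colon A\to K$. The \emph{residual characteristic} $\fpr$ is the prime $\iota^{-1}(\pi\cO_K)$ if $\iota(A)\subset\cO_K$, and is $\infty$ otherwise. An $A$-motive $M$ over $K$ (\S\ref{motives}) gives representations
\[
\rho_\fp\colon G_K\to\GL(T_\fp M),\qquad \fp\ne\fpr .
\]
We ask how the action of the upper ramification subgroups $I_K^u$ depends on $\fp$. This is the counterpart of the $\ell$-independence problem for varieties over local fields.

For a Drinfeld module with $\fpr\ne\infty$, Mornev \cite[Theorem~1]{M} showed that some $I_K^u$ acts trivially for all $\fp\ne\fpr$. He also announced a monodromy theorem for $A$-motives that implies this, and we do not claim boundedness alone as new. Mornev and Pink \cite{MP} proved that the threshold is independent of $\fp$ for Drinfeld modules with stable reduction and period lattice defined over $K$. Asayama and Huang \cite{AH,H} treated rank~$2$ under conditions on the $j$-invariant. Our first result needs none of these hypotheses.

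\begin{ithm}\label{A}
For every $A$-motive $M$ over $K$ there is a rational number $\ff(M)\ge0$, the \emph{conductor}, such that for every prime $\fp\ne\fpr$
\[
\inf\{u\ge0 : I_K^u\text{ acts trivially on }T_\fp M\}=\ff(M).
\]
For all but finitely many $\fp$ the same holds with $T_\fp M/\fp T_\fp M$ in place of $T_\fp M$.
\end{ithm}

We compute $\ff(M)$ from the radius of convergence of an explicit power series (Definition~\ref{cond}), and bound it sharply in Lemma~\ref{bound}.

One would like the whole local monodromy to be independent of $\fp$. This is false for the compact images: by an example in \cite{MP}, the image of inertia can be open in its natural unipotent group at one prime and not at another. We settle the question for their Zariski closures.

Set $V_\fp M=T_\fp M\otimes_{A_\fp}F_\fp$ and $\breve F=F\otimes_{\Fq}\bar k$. Let $\Fb$ be the $\fp$-adic completion of $\breve F$, a finite product of fields. Write $I_K^{0+}$ for the wild inertia subgroup. The Weil group decomposes as $W_K=I_K^{0+}\rtimes\cW$, with a complement $\cW$ that we fix in \S\ref{group}.

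\begin{ithm}\label{B}
Let $M$ be an $A$-motive of rank $r$ over $K$. There are a finite set of primes $S\not\ni\fpr$, a solvable algebraic group $G\subset\GL_{r,\breve F}$, unipotent subgroups $U^u\subset G$ for $u\in\{0+\}\cup\mathbf R_{>0}$, and a homomorphism $\varrho\colon\cW\to G(\breve F)$ with the following properties.
\begin{enumerate}
\item Let $\fp\notin S\cup\{\fpr\}$. In a suitable basis of $V_\fp M\otimes_{F_\fp}\Fb$ we have $\rho_\fp|_{\cW}=\varrho$, the Zariski closure of $\rho_\fp(G_K)$ is $G$, and that of $\rho_\fp(I_K^u)$ is $U^u$ for all $u$. The characteristic polynomial of each element of $W_K$ has coefficients in $F$ and is the same for all such $\fp$.
\item Let $\fp\in S$. No open subgroup of $I_K$ acts unipotently on $V_\fp M$. The Zariski closure of $\rho_\fp(G_K)$ is not solvable, and over an algebraically closed field it contains a conjugate of $G$.
\item For Drinfeld modules $S$ is empty. Every finite set of primes not containing $\fpr$ occurs as $S$ for a motive of rank~$2$. If $A=\Fq[t]$, it occurs for the motive of a pure abelian $t$-module.
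\end{enumerate}
\end{ithm}

The set $S$ consists of the primes at which some Frobenius eigenvalue is not a unit (Definition~\ref{deg}). Thus the analogues of Grothendieck's quasi-unipotence theorem and of $\ell$-independence hold at exactly the same primes, while the conductor does not see the exceptions.

For a Drinfeld module $E$ we write $\ff(E)$ for the conductor of its motive. It equals the conductor of \cite{M} whenever the latter is defined.

\begin{ithm}\label{C}
Let $E$ be any Drinfeld $A$-module over $K$. Let $t\in A$ be nonconstant with $v(\iota(t))\le0$, and let it act by $\varphi_t=\sum_{i=0}^n a_iX^{q^i}$, $a_n\ne0$. Suppose that the lines through the first and the last edge of the Newton polygon of $\varphi_t$ meet the vertical axis at heights $\nu_+$ and $\nu_-$. Then
\[
\ff(E)\le\nu_+-\nu_- .
\]
Equality holds if the ordinates of the points $(q^i,v(a_i))$ lying on the last edge are not all congruent modulo $p$. If all $a_i$ are integral, then $(q-1)\,\ff(E)\le v(a_n)$.
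\end{ithm}

Asayama and Huang define the conductor in rank~$2$ as $\int_0^\infty\operatorname{codim}(V_\fp E)^{I_K^u}\,du$. Wild inertia acts unipotently by Theorem~\ref{B}, so this integral equals $\ff(E)$. This answers a question raised in \cite{M}, and Theorem~\ref{C} extends the formulas of \cite{AH,H} to all ranks.

Finally, suppose that $E$ is the quotient of a Drinfeld module of good reduction and rank $s$ by a period lattice $\Lambda\subset K$ of rank $n\ge1$. Theorem~2 of \cite{M} states that $\ff(E)\le\vol(\Lambda)^sC^{sn}$ with $C=q^{3g+2\deg\infty-1}$, where $g$ is the genus of $F$. The ramification filtration induces a filtration of $\Lambda$ with integer jumps $1\le m_1\le\dots\le m_n=\ff(E)$, see \S\ref{volume}. We bound their product.

\begin{ithm}\label{D}
In this situation
\[
\ff(E)\le m_1m_2\cdots m_n\le\vol(\Lambda)^s\,q^{sn}.
\]
For every $A$ there are $K$ and $E$ for which both inequalities are equalities. So $C=q$ is the best constant.
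\end{ithm}

Let us describe the proofs. The substitution $\pi\mapsto\pi(1+x)$ extends to $K^s$, and the ramification of an element is measured by the radius of convergence of its Taylor series. This is a form of the familiar description of ramification by discs \cite{De,AS}, and it has a well-known analogue for $p$-adic differential equations \cite{Ke}. Our main observation is that one matrix $Z$, defined without reference to $\fp$, gives the Taylor series of all vectors in all the Tate modules of $M$.

For Theorem~\ref{B} we regard $M$ as a Mahler system in $\pi$, triangularize it, and make it constant over Hahn series. For classical Mahler systems this is due to Roques \cite{R}; see also \cite{FP}. Such filtrations of $\tau$-sheaves, and the resulting unipotence of inertia, go back to Gardeyn \cite{Ga}. The primes of $S$ resemble the degenerators of Drinfeld and Lafforgue \cite{La}. We prove the versions that we need. The constant system gives a model of the Tate modules, and $Z$ cuts out the ramification filtration on this model.

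\section{Taylor series and ramification}

\subsection{The setting}

Unadorned tensor products are over $\Fq$ or denote an evident extension of scalars. The letter $e$ denotes a positive integer prime to $p$, and to \emph{enlarge} $e$ means to replace it by a multiple. We set $K_e=k\laue$ and $d=[k:\Fq]$.

For an $\mathbf F_p$-algebra $R$, let $\cH(R)$ be the ring of Hahn series $\sum_{\gamma\in\mathbf Q}c_\gamma\pi^\gamma$ with $c_\gamma\in R$ and well-ordered support. We write $v$ for the least exponent occurring in a series, or in a matrix of series. The field $\bC=\cH(\bar k)$ is complete and algebraically closed \cite{Po}. We take $K^s$ inside $\bC$.

For a power series $f=\sum f_nx^n$ on whose coefficients $v$ is defined, we set
\[
v_u(f)=\inf_n\,\bigl(v(f_n)+nu\bigr),\qquad b(f)=\inf\{u\ge0 : v_u(f)>-\infty\}.
\]
If $u>b(f)$, then $f$ converges on the disc $v(x)\ge u$.

Define $\partial\colon R\laue\to R\laue[[x]]$ by $\sum c_\gamma\pi^\gamma\mapsto\sum c_\gamma\pi^\gamma(1+x)^\gamma$. All coefficients of $\partial f$ have valuation at least $v(f)$. Hence for $u\ge0$
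\[
v_u(\partial f)=v(f),\qquad v_u(\partial f-f)\ge v(f)+u .
\]
By Hensel's lemma, $\partial$ extends uniquely from $K$ to a homomorphism $K^s\to K^s[[x]]$ with $\partial y\equiv y \bmod x$. The extension commutes with $G_K$ and fixes $\bar k$.

\subsection{Breaks of algebraic elements}

For an element $y$ of a $G_K$-module, set $\beta(y)=\inf\{u\ge0 : I_K^u\text{ fixes }y\}$.

\begin{lem}\label{taylor}
For $y\in K^s$ we have $b(\partial y)=\beta(y)$, and $v_u(\partial y)=v(y)$ for all $u>\beta(y)$.
\end{lem}
\begin{proof}
For $u\ge0$ the set $K^{(u)}=\{y : b(\partial y)\le u\}$ is a Galois-stable subring of $K^s$ containing $K$, hence a Galois extension of $K$. For $u'>u$ the map $y\mapsto v_{u'}(\partial y)$ is a valuation on $K^{(u)}$ by Gauss's lemma. It extends the valuation of the complete field $K$, so it equals $v$. It remains to show that a finite Galois extension $L/K$ lies in $K^{(u)}$ if and only if its highest upper break $\beta$ is at most $u$. This is clear for unramified extensions.

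Let $L=k'(\!(\varpi)\!)$ have inertia group $G_0\ne1$, and set $\eta=\partial\varpi-\varpi$. We must show that $b(\eta)=\beta$. Write $\pi=f(\varpi)$ with $f\in k'[[T]]$. By Weierstrass preparation, $f(T)-\pi$ is the product of $\prod_{g\in G_0}(T-g\varpi)$ and a unit of $\cO_L[[T]]$. With $\lambda_g=g\varpi-\varpi$ we get
\[
\vartheta(X):=\frac{f(\varpi+X)}{\pi}-1=cX\,U(X)\prod_{g\ne1}\Bigl(1-\frac X{\lambda_g}\Bigr),
\]
where $U\in1+X\cO_L[[X]]$ and $v(c)=\sum_{g\ne1}v(\lambda_g)-1$. Let $\lambda$ be an element of largest valuation among the $\lambda_g$ with $g\ne1$. The formula for the Herbrand function \cite[IV, \S3, Lemme~3]{Se} gives $\beta=v(c\lambda)$.

The series $\eta$ is the compositional inverse of $\vartheta$. Indeed, the substitution $\varpi\mapsto\varpi+\vartheta^{-1}(x)$ extends $\partial$ from $K$ to $L$, and the extension is unique. The series $\vartheta(\lambda X)/(c\lambda)$ lies in $X+X^2\cO_L[[X]]$, and so does its inverse. Thus $b(\eta)\le\beta$.

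Suppose that $b(\eta)<u<\beta$ with $u$ rational. By the first paragraph $v_u(\eta)\ge v(\varpi)>0$. Hence $\vartheta(\eta(x_0))=x_0$ for all $x_0\in\bC$ with $v(x_0)\ge u$. The linear term of $\eta$ is $x/c$, so $v_u(\eta)\le u-v(c)<v(\lambda)$. The Newton polygon of $\eta-\lambda$ then yields such an $x_0$ with $\eta(x_0)=\lambda$. But then $x_0=\vartheta(\lambda)=0$ and $\lambda=0$, a contradiction.
\end{proof}

\section{The conductor of a motive}

\subsection{The Taylor matrix}\label{motives}

Let $\sigma$ be the endomorphism of $A\otimes K^s$ that is the identity on $A$ and the $q$-th power map on $K^s$. Let $\mathfrak j\subset A\otimes K$ be the ideal generated by all $a\otimes1-1\otimes\iota(a)$. An \emph{$A$-motive} is a locally free $A\otimes K$-module $M$ of finite rank $r$ with an isomorphism $\tau\colon\sigma^*M\to M$ defined away from $\mathfrak j$. For $\fp\ne\fpr$ its Tate module is
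\[
T_\fp M=\varprojlim\,(M/\fp^nM\otimes_KK^s)^\tau .
\]

We will use the rings
\[
F_k=F\otimes k,\qquad R_\fp=A_{(\fp)}\otimes k,\qquad \Ab=\varprojlim\,(A/\fp^n\otimes\bar k),
\]
where $A_{(\fp)}$ is the localization. These rings, $\breve F$ and $\Fb$ all carry an automorphism $\sigma$. For any $\mathbf F_p$-algebra $R$ with an automorphism $\sigma$, we extend $\sigma$ to $\cH(R)[[x]]$ by $\pi^\gamma\mapsto\pi^{q\gamma}$ and $x\mapsto x^q$. It commutes with $\partial$, and $v_u(\sigma f)=q\,v_u(f)$.

A \emph{$\tau$-module} over $R\laue$ is a free module of finite rank with a map given in coordinates by $\tau(y)=\Phi\,\sigma(y)$, where $\Phi$ is invertible. Its \emph{Taylor matrix} is the unique matrix $Z\equiv1\bmod x$ over $R\laue[[x]]$ such that
\begin{equation}\label{Z}
Z=\partial(\Phi)\,\sigma(Z)\,\Phi^{-1}.
\end{equation}
It is obtained by $x$-adic iteration. A change of basis $B$ replaces $\Phi$ by $B^{-1}\Phi\,\sigma(B)$ and $Z$ by $\partial(B)^{-1}ZB$. So neither $b(Z)$ nor the number $b(Zy)$ attached to a vector $y$ depends on the basis.

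For $\fp\ne\fpr$, a motive $M$ gives a $\tau$-module $M\otimes R_\fp\lau$. To see this, pick $a\in A\smallsetminus\fp$ with $v(\iota(a))\ne0$. The series $a-\iota(a)$ has invertible leading coefficient, so $\mathfrak j$ becomes the unit ideal. Also $R_\fp$ is a semilocal principal ideal domain. Hence $R_\fp\laue$ is factorial of dimension~$1$, so it is principal, and projective modules over it are free.

\begin{dfn}\label{cond}
Let $Z=\sum Z_nx^n$ be the Taylor matrix of $M\otimes F_k\lau$. We set
\[
\ff(M)=b(Z)=\max\Bigl\{0,\ \limsup_{n\to\infty}\frac{-v(Z_n)}n\Bigr\}.
\]
\end{dfn}

The next estimate has the shape of Fontaine's bound for finite flat group schemes \cite{Fo}; for equal characteristic see \cite{Ha}.

\begin{lem}\label{bound}
Let $\Phi$ be the matrix of $\tau$ in a basis of $M\otimes F_k\lau$, and set $h=-v(\Phi)-v(\Phi^{-1})$. Then $\ff(M)\le\max\{0,\ qh/(q-1)-1\}$.
\end{lem}
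\begin{proof}
Multiplying $\Phi$ by $\pi^a$ multiplies $Z$ by the unit $\prod_{j\ge0}(1+x^{q^j})^a$ of $\mathbf F_p[[x]]$. So we may assume that $v(\Phi)=0$. Then $v_u(\partial\Phi-\Phi)\ge u+1$, since $\partial$ fixes constants. Rewrite \eqref{Z} as
\[
Z-1=(\partial\Phi-\Phi)\Phi^{-1}+\partial(\Phi)\,\sigma(Z-1)\,\Phi^{-1}.
\]
If $u\ge0$ and $u+1\ge qh/(q-1)$, then this iteration preserves the inequality $v_u(Z-1)\ge h/(q-1)$.
\end{proof}

The bound is attained for $\Phi=\left(\begin{smallmatrix}1&\pi\\0&\pi^{(q-1)a}\end{smallmatrix}\right)$ with $a\ge1$. Here $h=(q-1)a$, and the Tate modules are cut out by the equation $y-y^q=\pi^{1-qa}$, whose break is $qa-1$.

\subsection{Independence of the conductor}

Let $\fp\ne\fpr$. Consider the rings
\[
\bK_\fp=\varprojlim\,(A/\fp^n\otimes K^s)\ \subset\ \bC_\fp=\varprojlim\,(A/\fp^n\otimes\bC).
\]
Fix a topological $\Fq$-basis $(\epsilon_i)$ of $A_\fp$ adapted to the powers of $\fp$. An element of $\bC_\fp$ is a formal sum $y=\sum\epsilon_i\otimes y_i$, and we set $v(y)=\inf v(y_i)$. On the subrings $R_\fp\lau\subset\cH(\Ab)\subset\bC_\fp$ this agrees with the earlier $v$. We let $\partial$ act on $\bK_\fp$ through the $y_i$.

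\begin{thm}\label{indep}
Let $T$ be $T_\fp M$ or $T_\fp M/\fp^nT_\fp M$. Let $Z$ be the Taylor matrix of $M\otimes R_\fp\lau$, reduced modulo $\fp^n$ in the second case. Then every $y\in T$ satisfies $v(y)>-\infty$ and $\beta(y)=b(Zy)$. Moreover
\[
\inf\{u\ge0 : I_K^u\text{ acts trivially on }T\}=b(Z).
\]
In particular, for $T=T_\fp M$ this infimum is $\ff(M)$.
\end{thm}
\begin{proof}
By Lang's theorem there is $Y\in\GL_r(\bK_\fp)$ with $Y=\Phi\,\sigma(Y)$, and its columns form a basis of $T_\fp M$. We have $\sigma(Y)=\Phi^{-1}Y$ and $\sigma(Y^{-1})=Y^{-1}\Phi$. Modulo any power of $\fp$ the valuations of $Y^{\pm1}$ are finite, so these equations give
\[
(q-1)\,v(Y)\ge v(\Phi^{-1}),\qquad (q-1)\,v(Y^{-1})\ge v(\Phi).
\]
The bounds do not depend on the power, so they hold in $\bK_\fp$. Thus $v(y)>-\infty$.

Both $\partial y$ and $Zy$ have constant term $y$ and solve $\eta=\partial(\Phi)\,\sigma(\eta)$. So they are equal. Write $y=\sum\epsilon_i\otimes y_i$. Lemma~\ref{taylor} gives
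\[
b(\partial y)\ge\sup b(\partial y_i)=\sup\beta(y_i)=\beta(y).
\]
For $u>\beta(y)$ it also gives $v_u(\partial y)=\inf v(y_i)>-\infty$. Hence $b(Zy)=\beta(y)$. The infimum in the theorem is therefore $b(ZY)$. This equals $b(Z)$ because $v(Y)$ and $v(Y^{-1})$ are finite.
\end{proof}

\section{The monodromy group}

\subsection{Triangular forms}

Let $L$ be a field with an automorphism $\sigma$, and let $N\ne0$ be a $\tau$-module over $L\laue$. A \emph{constant subspace} of $N\otimes\cH(L)$ is a finite-dimensional $L$-subspace $W$ with $\tau W=W$.

\begin{lem}\label{const}
\textup{(1)} An $L$-basis of a constant subspace is linearly independent over $\cH(L)$.

\textup{(2)} After enlarging $e$, the module $N$ contains a nonzero constant subspace.
\end{lem}
\begin{proof}
The difference $v(\tau y)-q\,v(y)$ is bounded for $y\ne0$. So the limit $w(y)=\lim q^{-n}v(\tau^ny)$ exists, and $w-v$ is bounded. The function $w$ is ultrametric and satisfies $w(fy)=v(f)+w(y)$ and $w(\tau y)=q\,w(y)$.

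(1) Vectors with distinct values of $w$ are independent over $L$. So the set $w(W\smallsetminus0)$ is finite. It is stable under multiplication by $q$, hence equals $\{0\}$. Let $(y_i)$ be a basis of $W$, and let $f_i\in\cH(L)$ satisfy $\min v(f_i)=0$. Then $\sum f_iy_i$ is the sum of a nonzero vector of $W$ and a vector with $w>0$. It is therefore nonzero.

(2) Vectors of $N$ with distinct values of $w$ modulo $\frac1e\mathbf Z$ are independent over $L\laue$. So these values form a finite subset of $\mathbf R/\frac1e\mathbf Z$, stable under multiplication by $q$. One of them is killed by some $q^j-1$ with $j\ge1$. After enlarging $e$ we thus find a vector with $w=0$.

The $L$-vector space $\bar N=\{w\ge0\}/\{w>0\}$ is now nonzero. It is finite-dimensional by the argument in (1). The map $\tau$ is injective on it, hence bijective. Lift a basis to a row of vectors $m$, so that $\tau(m)\equiv m\Gamma$ with $\Gamma$ invertible over $L$. The additive map $m'\mapsto\tau(m')\Gamma^{-1}$ multiplies $w$ by $q$. Its iterates on $m$ thus converge to a lift $m_\infty$ with $\tau(m_\infty)=m_\infty\Gamma$.
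\end{proof}

We call a $\tau$-module over $R\laue$ \emph{triangular} if, after enlarging $e$, it has a basis in which $\Phi$ is block upper triangular and the diagonal blocks are invertible matrices over $R$. By Lemma~\ref{const} and induction, this always holds when $R$ is a field.

\begin{lem}\label{hahn}
For such a matrix $\Phi$ there is a block unitriangular matrix $H$ over $\cH(R)$ such that $\Gamma=H^{-1}\Phi\,\sigma(H)$ has entries in $R$.
\end{lem}
\begin{proof}
By induction on the number of blocks, it suffices to treat a matrix $\left(\begin{smallmatrix}\Gamma_1&\xi\\0&\Gamma_2\end{smallmatrix}\right)$ with $\xi$ over $\cH(R)$ and $\Gamma_i$ invertible over $R$. Set $\Theta\eta=\Gamma_1\sigma(\eta)\Gamma_2^{-1}$. Split $\xi\Gamma_2^{-1}=\xi_-+\xi_0+\xi_+$ according to the sign of the exponents, and put
\[
\eta=\sum_{j\ge0}\Theta^j\xi_+-\sum_{j\ge1}\Theta^{-j}\xi_- .
\]
The first sum converges. In the second sum all exponents are negative, and only finitely many terms have an exponent below any given $\gamma<0$. So $\eta$ is a matrix of Hahn series, and $\eta-\Theta\eta=\xi_-+\xi_+$. The matrix $H=\left(\begin{smallmatrix}1&\eta\\0&1\end{smallmatrix}\right)$ changes $\xi$ into $\xi_0\Gamma_2$.
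\end{proof}

Let $\Psi(M)$ be the largest constant subspace of $M\otimes\cH(F_k)$. It exists by Lemma~\ref{const}~(1), since a sum of constant subspaces is constant. It is spanned by the columns of $H$, so
\begin{equation}\label{Psi}
\Psi(M)\otimes_{F_k}\cH(F_k)=M\otimes\cH(F_k).
\end{equation}
A dimension count shows that $\Psi$ commutes with sums, duals, tensor products, and symmetric and exterior powers. It also shows that $\Psi(M)\otimes\breve F$ is the largest constant subspace of $M\otimes\cH(\breve F)$.

\begin{lem}\label{denom}
Let $R=A'\otimes k$ with $A'\subset F$ a localization of $A$, and let $N$ be a $\tau$-module over $R\laue$. Let $m$ be a row of vectors in $N\otimes F_k\laue$ such that $\tau(m)=m\Gamma$ with $\Gamma$ invertible over $R$. Then $am$ has entries in $N$ for some nonzero $a\in A$.
\end{lem}
\begin{proof}
In coordinates $m=\Phi\,\sigma(m)\,\Gamma^{-1}$. This expresses the coefficient of $\pi^\gamma$ over $R$ through the images under $\sigma$ of the coefficients with exponents at most $(\gamma-v(\Phi))/q$. For large $\gamma$ these exponents are smaller than $\gamma$. So it suffices to clear the denominators of finitely many coefficients.
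\end{proof}

\begin{cor}\label{generic}
There is a nonzero $a\in A$ such that $M\otimes R\lau$ is a triangular $\tau$-module for $R=A[1/a]\otimes k$.
\end{cor}
\begin{proof}
Any nonzero element of $R\laue$ becomes a unit when $a$ is replaced by a suitable multiple. So we can arrange that $M\otimes R\lau$ is a $\tau$-module. Take a basis $m$ of a constant subspace as in Lemma~\ref{const}~(2). Arrange that its matrix $\Gamma$ is invertible over $R$, apply Lemma~\ref{denom}, and invert a nonzero maximal minor of $m$. Then $m$ is part of a basis, and we continue with the quotient.
\end{proof}

\subsection{Degenerate primes}

The map $\tau^d$ is an $F_k$-linear automorphism of $\Psi(M)$. We call its eigenvalues the \emph{Frobenius eigenvalues}. By Lemma~\ref{hahn} they are the eigenvalues of $\tau^d$ on the diagonal blocks of any triangular form. The same definitions apply to any $\tau$-module over $F_k\laue$.

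\begin{dfn}\label{deg}
A prime $\fp\ne\fpr$ is \emph{degenerate} if some Frobenius eigenvalue of $M$ is not a unit at some place above $\fp$. We let $S$ be the finite set of degenerate primes.
\end{dfn}

Since $\GL(T_\fp M)$ has an open pro-$p$ subgroup, the group $\rho_\fp(I_K)/\rho_\fp(I_K^{0+})$ is finite. Hence $\rho_\fp(I_K^{0+})=\rho_\fp(I_{K_e})$ for some $e$.

\begin{lem}\label{tame}
Let $\fp\ne\fpr$, and let $y\in T_\fp M$ be fixed by $I_K^{0+}$. Then $y$ has coordinates in $\Ab\laue$ for some $e$. As a vector of $M\otimes\cH(\Fb)$ it lies in $\Psi(M)\otimes\Fb$.
\end{lem}
\begin{proof}
The first claim holds because $y$ is fixed by some $I_{K_e}$ and $v(y)>-\infty$. By \eqref{Psi} we can write $y=\sum y_\gamma\pi^\gamma$ with $y_\gamma\in\Psi(M)\otimes\Fb$. The equation $\tau y=y$ gives $y_{q\gamma}=\tau y_\gamma$. So the support of $y$ is well-ordered and stable under multiplication by $q^{\pm1}$. It is therefore contained in $\{0\}$.
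\end{proof}

\begin{thm}\label{criterion}
For a prime $\fp\ne\fpr$ the following are equivalent:
\begin{enumerate}
\item $\fp\notin S$;
\item $M\otimes R_\fp\lau$ is triangular;
\item an open subgroup of $I_K$ acts unipotently on $T_\fp M$;
\item $I_K^{0+}$ acts unipotently on $T_\fp M$;
\item $\rho_\fp(G_K)$ has an open solvable subgroup.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). Set $R=R_\fp$. We show by induction on the rank that a $\tau$-module $N$ over $R\laue$ with unit Frobenius eigenvalues is triangular. After enlarging $e$, choose a nonzero constant subspace $W\subset N\otimes F_k\laue$. The maps $\tau^{\pm d}$ on $W$ are integral over $R$, so $W$ has an $R$-lattice on which $\tau$ is bijective. By Lemma~\ref{denom}, the module $W_R=W\cap N$ spans $W$. It is finitely generated, because a vector of $W$ is determined by a fixed finite set of its coefficients. Also $\tau W_R=W_R$, since $\tau y\in N$ implies $y\in N$.

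Let $m$ be a basis of $W_R$, and let $\delta=\sum\delta_\gamma\pi^\gamma$ generate its ideal of maximal minors in $R\laue$. By Lemma~\ref{const}~(1) we have $\delta\ne0$, and we normalize $v(\delta)=0$. The relation $\Phi\,\sigma(m)=m\Gamma$ shows that $\delta=\varepsilon\,\sigma(\delta)$ with $\varepsilon$ a unit of $R[[\pi^{1/e}]]$. So the ideal $\delta_0R$ is $\sigma$-stable, and by induction on $\gamma$ it contains every $\delta_\gamma$. Thus $\delta$ is a unit multiple of $\delta_0$.

Let $\mathfrak P\subset R$ be a maximal ideal. Then $W_R/\mathfrak PW_R$ injects into $N/\mathfrak PN$ as a constant subspace for $\tau^d$. Lemma~\ref{const}~(1), with $q^d$ in place of $q$, shows that $\delta_0\notin\mathfrak P$. Hence $\delta$ is a unit and $m$ is part of a basis of $N$. The quotient is a $\tau$-module with unit Frobenius eigenvalues, so the induction applies.

(2)$\Rightarrow$(3). In a triangular basis, the matrix $Y$ of Theorem~\ref{indep} can be chosen block triangular with diagonal blocks over $\Ab$. So $I_{K_e}$ acts unipotently.

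(3)$\Rightarrow$(4). Each element of $\rho_\fp(I_K^{0+})$ has a unipotent $p^n$-th power. In characteristic $p$ it is then unipotent itself.

(4)$\Rightarrow$(5). The group $G_K/I_K^{0+}$ is solvable.

(5)$\Rightarrow$(3). By the Lie--Kolchin theorem there is a finite separable extension $L/K$ such that $\rho_\fp|_{G_L}$ is triangular over a finite extension of $F_\fp$. By Lemma~\ref{bound} and Theorem~\ref{indep}, the diagonal characters are trivial on some $I_L^u$. By local class field theory they have finite image on $I_L$.

(4)$\Rightarrow$(1). Choose a basis $y_1,\dots,y_r$ of $T_\fp M$ in which $I_K^{0+}$ acts by upper unitriangular matrices. Lemma~\ref{tame} applies to $\omega_j=y_1\wedge\dots\wedge y_j$ and places it in $\bigwedge^j\Psi(M)\otimes\Fb$. The coordinates of the $\omega_j$ satisfy the Pl\"ucker and incidence relations, and $\omega_j$ is nonzero in every factor of $\Ab\laue$. Both facts can be checked in $\bC_\fp$.

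Hence $\Psi(M)\otimes\Fb$ has a basis $w_1,\dots,w_r$ with $\omega_j=w_1\wedge\dots\wedge w_j$. As $\tau\omega_j=\omega_j$, the matrix of $\tau$ in this basis is unitriangular. Rescaling the $w_j$ by powers of a uniformizer of $A_\fp$ makes it integral. We obtain an $\Ab$-lattice on which $\tau$ is bijective. Its intersection with $\Psi(M)$ is an $R_\fp$-lattice with the same property. So the Frobenius eigenvalues are units.
\end{proof}

\begin{cor}\label{compare}
Let $\fp\notin S\cup\{\fpr\}$. Then the vectors of $T_\fp M$ have coordinates in $\cH(\Ab)$, and inside $M\otimes\cH(\Fb)$ we have
\[
V_\fp M\otimes_{F_\fp}\Fb=\Psi(M)\otimes_{F_k}\Fb .
\]
\end{cor}
\begin{proof}
Work in a triangular basis and apply Lemma~\ref{hahn} over $R_\fp$. Lang's theorem gives $Y_0\in\GL_r(\Ab)$ with $Y_0=\Gamma\sigma(Y_0)$. Then $HY_0=\Phi\,\sigma(HY_0)$. So $Y^{-1}HY_0$ is fixed by $\sigma$ and lies in $\GL_r(A_\fp)$. Thus the columns of $HY_0$ form a basis of $T_\fp M$.
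\end{proof}

\subsection{Breaks at a finite level}

\begin{lem}\label{attain}
Let $\Phi$ be in triangular form over $R\laue$, and let $\Gamma$ be invertible over $R$. Let $\eta$ be a matrix over $\cH(R)[[x]]$ with $\eta=\partial(\Phi)\,\sigma(\eta)\,\Gamma^{-1}$ and $0<b(\eta)<\infty$. Then $b(\eta)$ is rational. Moreover, there is a nonzero $c\in R$ such that $b(\eta\bmod J)=b(\eta)$ for every ideal $J=\sigma(J)$ not containing $c$.
\end{lem}
\begin{proof}
Let $\eta_i$ be the last block row with $b(\eta_i)=b(\eta)$. Then $\eta_i=\Theta\eta_i+\xi$, where $\Theta f=\Phi_{ii}\,\sigma(f)\,\Gamma^{-1}$ and $\xi$ comes from the later rows. In particular $b(\xi)<b(\eta)$. We may discard the constant terms in $x$, so that $\eta_i=\sum_{j\ge0}\Theta^j\xi$.

Pick $u$ with $b(\xi)<u<b(\eta)$. Write $\xi=\xi'+\xi''$ with $\xi'$ a polynomial of degree at most $D$ and $v_u(\xi'')\ge0$. Then $v_u(\sum\Theta^j\xi'')\ge0$, so it suffices to treat $\zeta=\sum\Theta^j\xi'$. Its only possibly nonzero coefficients of index above $D$ are $\zeta_{q^jn}=\Theta^j\zeta_n$ with $D/q<n\le D$. Since $\Theta$ multiplies $v$ by $q$, we get
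\[
b(\eta)=b(\zeta)=\max_{D/q<n\le D}\frac{-v(\zeta_n)}{n}\in\mathbf Q .
\]
Let $c$ be a nonzero entry of the leading coefficient of a $\zeta_n$ that attains the maximum. If $c\notin J$, then the same computation modulo $J$ gives the same maximum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Lemma~\ref{bound} and Theorem~\ref{indep}, it remains to show that $b(Z)$ is rational and equals $b(Z\bmod\fp)$ for almost all $\fp$. This is clear if $b(Z)=0$. Otherwise take $R$ from Corollary~\ref{generic} and $H$ from Lemma~\ref{hahn}. By \eqref{Z}, Lemma~\ref{attain} applies to $\eta=ZH$. The element $c$ lies in $\fp R$ for only finitely many $\fp$.
\end{proof}

In what follows, the condition $b<0+$ means $b=0$.

\begin{cor}\label{fixed}
Let $\fp\notin S\cup\{\fpr\}$ and $u\in\{0+\}\cup\mathbf R_{>0}$. A vector $y\in V_\fp M$ is fixed by $I_K^u$ if and only if $b(Zy)<u$.
\end{cor}
\begin{proof}
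We may assume that $y\in T_\fp M$. By Theorem~\ref{indep} we only need to show that $I_K^{\beta(y)}$ moves $y$ when $\beta(y)>0$. Apply Lemma~\ref{attain} to $\eta=Zy$ over $\Ab$. It gives $\beta(y)=\beta(y\bmod\fp^n)$ for large $n$. In a finite Galois extension, the ramification group at the highest break is nontrivial.
\end{proof}

\subsection{Independence of the group}\label{group}

Let $\cW$ be the group of automorphisms
\[
g\colon\sum c_\gamma\pi^\gamma\mapsto\sum\sigma^{dn}(c_\gamma)\,\zeta(\gamma)\,\pi^\gamma,\qquad n\in\mathbf Z,\quad\zeta\in\operatorname{Hom}(\mathbf Q/\mathbf Z,\bar k^\times)
\]
of $\bC$ over $K$. Its action on $\bar k$ and on the roots $\pi^{1/e}$ shows that it maps isomorphically onto $W_K/I_K^{0+}$.

The same formula defines an action on $M\otimes\cH(\breve F)$. This action commutes with $\tau$, so it preserves the largest constant subspace $\Psi(M)\otimes\breve F$. On this space we define an $\breve F$-linear representation by
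\[
\varrho(g)=g\circ\tau^{-dn}.
\]

Let $\mathcal N$ be the family of finite direct sums of the motives $\Sym^i(M^{\oplus r})\otimes(\det M)^{\otimes j}$ with $i\ge0$ and $j\in\mathbf Z$. Every algebraic representation of $\GL_r$ embeds in one of these constructions, since it embeds in a power of the coordinate ring. For $N\in\mathcal N$ with Taylor matrix $Z_N$, set
\[
\Psi^u(N)=\{y\in\Psi(N) : b(Z_Ny)<u\}.
\]
This subspace is $\tau$-stable, because $Z_N\tau(y)=\partial(\Phi_N)\,\sigma(Z_Ny)$. Let $U^u\subset\GL(\Psi(M))$ be the subgroup scheme that fixes all the spaces $\Psi^u(N)$ pointwise. Let $G$ be the closed subgroup over $\breve F$ generated by $U^{0+}$ and $\varrho(\cW)$.

\begin{proof}[Proof of Theorem~\ref{B}~\textup{(1)}]
We use the identification of Corollary~\ref{compare}. Since $\tau$ fixes $V_\fp M$, we have $\rho_\fp(g)=\varrho(g)$ for $g\in\cW$.

Let $N\in\mathcal N$. Its Frobenius eigenvalues are monomials in those of $M$, so $\fp$ is not degenerate for $N$. Write a vector of $\Psi(N)\otimes\Fb$ as $y=\sum c_iy_i$, with $y_i\in\Psi(N)$ and with $c_i\in\Fb$ linearly independent over $F_k$. Comparing coefficients gives $b(Z_Ny)=\max b(Z_Ny_i)$. Hence
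\begin{equation}\label{basechange}
\{y\in\Psi(N)\otimes\Fb : b(Z_Ny)<u\}=\Psi^u(N)\otimes\Fb .
\end{equation}
This is a $\tau$-stable submodule of $V_\fp N\otimes\Fb$. The ring $\Fb$ has no nontrivial $\sigma$-stable ideals, and its ring of invariants is $F_\fp$. So the submodule is spanned by its intersection with $V_\fp N$. Corollary~\ref{fixed} now gives
\[
(V_\fp N)^{I_K^u}\otimes\Fb=\Psi^u(N)\otimes\Fb .
\]

By Chevalley's theorem, the Zariski closure of $\rho_\fp(I_K^u)$ is the scheme-theoretic stabilizer of a line in some $V_\fp N$. This closure is unipotent by Theorem~\ref{criterion}, so it fixes the line pointwise. It is therefore the subgroup scheme fixing all the spaces $(V_\fp N)^{I_K^u}$ pointwise. Over $\Fb$ it thus equals $U^u$. In particular $U^u$ is smooth and unipotent.

As $W_K=I_K^{0+}\cW$ is dense in $G_K$, the Zariski closure of $\rho_\fp(G_K)$ is $G$, and $G$ is solvable. The normal unipotent subgroup $\rho_\fp(I_K^{0+})$ acts trivially on the semisimplification of $V_\fp M$. So for $g\in\cW$, all elements of $I_K^{0+}g$ have the characteristic polynomial of $\varrho(g)$. Since $\varrho(g)$ commutes with $\tau$, its coefficients lie in $\breve F^\sigma=F$.
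\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}~\textup{(2)}]
By Theorem~\ref{criterion}, only the last claim remains. The Zariski closure of $\rho_\fp(G_K)$ is the stabilizer of a line $F_\fp y$, with $y\in T_\fp N$ and $N\in\mathcal N$. The character on this line is trivial on some $I_K^u$, so it has finite image on $I_K$. As $F_\fp^\times$ has no $p$-torsion, $I_K^{0+}$ fixes $y$. Thus $b(Z_Ny)=0$, and $y\in\Psi(N)\otimes\Fb$ by Lemma~\ref{tame}. The proof of \eqref{basechange} works for every $\fp\ne\fpr$, so $U^{0+}$ fixes $y$. Also $y$ is an eigenvector of $\varrho(\cW)$. Hence $G$ stabilizes the line through $y$.

Pass to one field factor $L$ of $\Fb$ and to the corresponding factors of the other rings. Embed $\bC_\fp$ and $\cH(L)$ in a common field $\Omega$, compatibly on $\Ab\laue$. We get an isomorphism $V_\fp M\otimes\Omega=M\otimes\Omega=\Psi(M)\otimes\Omega$ that takes $y$ to $y$. By the Nullstellensatz, such an isomorphism exists over an algebraic closure of $L$. It carries $G$ into the stabilizer of $F_\fp y$.
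\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}~\textup{(3)}]
The Tate modules of a Drinfeld module are dual to those of its motive \cite{An}. If $\fpr\ne\infty$, then Tate uniformization shows that an open subgroup of $I_K$ acts unipotently \cite[Lemma~4.1.3]{M}. If $\fpr=\infty$, then analytic uniformization \cite[\S3]{Dr} shows that the Galois action is finite. So $S$ is empty by Theorem~\ref{criterion}.

Next take a nonzero $a\in A$, an element $\varepsilon\in A\otimes K$ invertible away from $\mathfrak j$, and an integer $m>-v(\varepsilon)$. Consider the motive with matrix
\[
\Phi=\begin{pmatrix}\pi^{-m}a&-\varepsilon\\ \varepsilon&0\end{pmatrix}.
\]
Multiplying the basis by $\pi^{m/(q-1)}$ changes $\Phi$ into $\pi^m\Phi\equiv\operatorname{diag}(a,0)\bmod\pi$. The iterates of $a^{-1}\tau$ on the first basis vector then converge to a vector $y\ne0$ with $\tau y=ay$. So $a^d$ is a Frobenius eigenvalue. The motive $\det M$ has abelian monodromy, so by Theorem~\ref{criterion} the product of the two eigenvalues is a unit at every $\fp\ne\fpr$. Hence $S$ consists of the prime divisors of $a$ other than $\fpr$.

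Since the class group of $A$ is finite, the choice $\varepsilon=1$ realizes every finite set. If $A=\Fq[t]$ and $\deg a\ge1$, take $\varepsilon=(t-\iota(t))^{\deg a}$ instead. The top coefficient of $\Phi$ as a polynomial in $t$ is then invertible, so $M$ is the motive of a pure abelian $t$-module.
\end{proof}

\begin{ex}
The failure of quasi-unipotence can also be seen directly. Take $A=\Fq[t]$, $a=t$, $\varepsilon=1$, $m=1$ and $\fp=(t)\ne\fpr$. The first coordinate $\sum x_nt^n$ of a primitive vector of $T_\fp M$ satisfies
\[
v(x_0)=0,\qquad x_n^{q^2}+x_n=\pi^{-1}x_{n-1}^q .
\]
So $v(x_n)=-(q^{-2}+\dots+q^{-n-1})$. These numbers have unbounded denominators. Hence no open subgroup of $I_K$ fixes a nonzero vector.
\end{ex}

\section{Applications to Drinfeld modules}

\subsection{The Newton polygon}

Let $f=\sum a_iX^{q^i}\in K[X]$ with $a_0\ne0$. Set $\nu(z)=\min_i(v(a_i)+q^iz)$ and $\partial f=\sum\partial(a_i)X^{q^i}$. If $y\in K^s$ and $f(y)=\mu$, then
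\begin{equation}\label{diff}
(\partial f)(\partial y-y)=(\partial\mu-\mu)-(\partial f-f)(y).
\end{equation}
The series $(\partial f-f)(y)$ has no constant term, and its coefficients have valuation at least $\nu(v(y))$.

\begin{lem}\label{additive}
Let $\delta\in x\bC[[x]]$, $\varepsilon=(\partial f)(\delta)$ and $u\ge0$.
\begin{enumerate}
\item If $\nu(z)=v(a_0)+z$ and $v_u(\varepsilon)\ge\nu(z)$, then $v_u(\delta)\ge z$.
\item If $\delta\ne0$ and $u>b(\delta)$, then $v_u(\varepsilon)=\nu(v_u(\delta))$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We recover $\delta$ by iterating $\delta\mapsto\partial(a_0^{-1})\bigl(\varepsilon-\sum_{i\ge1}\partial(a_i)\delta^{q^i}\bigr)$ from $0$. This map preserves the inequality $v_u\ge z$.

(2) For $u>b(\delta)$ the function $v_u(\delta)$ is continuous and piecewise linear in $u$, with slopes at least~$1$. So for all but finitely many $u$, the nonzero terms of $\varepsilon$ have distinct valuations $v(a_i)+q^iv_u(\delta)$. The claim holds for those $u$, and for the others by continuity.
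\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Take $f=\varphi_t$. Let $z_+$ and $z_-$ be the largest and the smallest valuation of a nonzero root. Then $\nu_\pm=\nu(z_\pm)$ and $\nu_+=v(a_0)+z_+$. Also $\nu(z)\le z$ for all $z$, because $v(a_0)\le0$. The primes dividing $t$ differ from $\fpr$, so $\ff(E)$ is the supremum of $\beta$ on the $t$-power torsion.

Let $y_0=0$ and $f(y_j)=y_{j-1}$. By induction $v(y_j)\ge z_-$, since otherwise $v(y_{j-1})=\nu(v(y_j))<z_-$. Set $u=\nu_+-\nu_-$, and suppose that $v_u(\partial y_{j-1}-y_{j-1})\ge z_+$. Then the right side of \eqref{diff} for $y_j$ has $v_u\ge\min\{z_+,\ \nu_-+u\}=\nu_+$. Lemma~\ref{additive}~(1) gives $v_u(\partial y_j-y_j)\ge z_+$. So $\beta(y_j)\le u$ for all $j$ by Lemma~\ref{taylor}, which proves the bound.

If all $a_i$ are integral, then $\nu_+=z_+\le0$ and
\[
-\nu_-=\max_{i<n}\frac{q^iv(a_n)-q^nv(a_i)}{q^n-q^i}\le\frac{v(a_n)}{q-1}.
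\]

Now assume the condition modulo $p$. Let $I$ be the set of indices on the last edge, let $j=\min I$, and let $\alpha_i$ be the leading coefficient of $a_i$. The leading coefficients of the roots of $f$ of valuation $z_-$ are the nonzero roots of $\sum_I\alpha_iX^{q^i}$. This polynomial has $q^{n-j}$ distinct roots in $\bar k$. The polynomial $\sum_I(v(a_i)-v(a_n))\alpha_iX^{q^i}$ is nonzero and has fewer roots. So $f$ has a root $y$ of valuation $z_-$ for which the sum $\sum_i\pi\frac{da_i}{d\pi}\,y^{q^i}$ has valuation exactly $\nu_-$.

This sum is the coefficient of $x$ in $(\partial f-f)(y)$. Set $\delta=\partial y-y$. By \eqref{diff} and Lemma~\ref{additive}~(2),
\[
\nu(v_u(\delta))=\nu_-+u\qquad\text{for all }u>\beta(y).
\]
The right side has slope $1$. The slopes of $v_u(\delta)$ are at least $1$, and those of $\nu$ to the left of $z_+$ are at least $q$. Hence $v_u(\delta)\ge z_+$, that is, $\nu_-+u\ge\nu_+$. We conclude that $\beta(y)\ge\nu_+-\nu_-$.
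\end{proof}

\subsection{The volume}\label{volume}

\begin{lem}\label{divide}
Let $f,g$ be $\Fq$-linear polynomials over $\cO_K$ whose linear and top coefficients are units, and let $D$ be the degree of $f$ in $X$. Let $u\ge0$ and $y\in K^s$, and suppose that $\mu=f(g(y))$ lies in $K$ with $v(\mu)\ge-Du$. If $\beta(g(y))\le u$, then $\beta(y)\le u$.
\end{lem}
\begin{proof}
Set $y_1=g(y)$, $\delta=\partial y_1-y_1$ and $\varepsilon=(\partial f)(\delta)$. We have $v(y_1)\ge-u$. By \eqref{diff}, the coefficients of $\varepsilon$ have valuation at least $-Du$.

Suppose that $v_w(\delta)<0$ for some $w>u$. By Lemma~\ref{additive}~(2) we have $v_{w'}(\varepsilon)=D\,v_{w'}(\delta)<0$ for $w'$ near $w$, and this function has slopes at least $D$. So the minimum defining $v_w(\varepsilon)$ is attained at an index at least $D$. This gives $v_w(\varepsilon)\ge-Du+Dw>0$, a contradiction. Hence $v_u(\delta)\ge0$.

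Now apply \eqref{diff} to $g(y)=y_1$. Its right side has $v_u\ge0$, because $v_u((\partial g-g)(y))\ge u+\min\{0,v(y_1)\}\ge0$. Lemma~\ref{additive}~(1) with $z=0$ gives $v_u(\partial y-y)\ge0$.
\end{proof}

Let $E$ be the quotient of a Drinfeld module $\psi\colon A\to\cO_K[\tau]$ of good reduction and rank $s$ by a lattice $\Lambda\subset K$ of rank $n\ge1$. We use two groups of facts from \cite{M}.
\begin{itemize}
\item Set $\|\lambda\|=\max\{0,-v(\lambda)\}$. Then $\|\cdot\|^{1/s}$ extends to an $\infty$-adic norm on $F\otimes_A\Lambda$ for the absolute value $|a|_\infty=|A/a|$. Gluing $\Lambda$ to the unit ball gives a vector bundle $\mathcal E$ on the projective curve of $F$, and $\vol(\Lambda)=q^{-\chi(\mathcal E)}$ (Lemma~4.1.6, Theorem~1.4.2, Lemma~1.5.2).
\item The action of $I_K$ on the Tate modules of $E$ is given by the Kummer homomorphisms $\kappa_\lambda\colon I_K\to\prod_{\fp\ne\fpr}T_\fp\psi$, which are $A$-linear in $\lambda\in\Lambda$ and nonzero for $\lambda\ne0$. The image $\kappa_\lambda(I_K^u)$ depends only on $\lceil u\rceil$, and $\kappa_\lambda(I_K^1)=\kappa_\lambda(I_K)$ (Lemma~4.1.3, Theorem~3.3.2, \S3.1).
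\end{itemize}
Let $\Lambda_u$ be the set of $\lambda$ such that $\kappa_\lambda(I_K^w)=0$ for all $w>u$. It is a saturated submodule. We have $\Lambda_0=0$ and $\Lambda_u=\Lambda_{\lfloor u\rfloor}$, and $\Lambda_u=\Lambda$ if and only if $u\ge\ff(E)$. The jump $m_i$ is the least $u$ with $\rank\Lambda_u\ge i$.

\begin{lem}\label{short}
Let $\fa\subset A$ be an ideal prime to $\fpr$. If $\mu\in\fa\Lambda+\Lambda_u$ and $\|\mu\|\le u\,|A/\fa|^s$, then $\mu\in\Lambda_u$.
\end{lem}
\begin{proof}
It suffices to show that $\beta(y)\le u$ whenever $\psi_a(y)=\mu$ with $a\in\fa\smallsetminus\fpr$. Let $g$ be the monic separable polynomial whose set of roots is $\fa\cdot\psi[a]$. The nonzero points of $\psi[a]$ are units. So $\psi_a=f\circ g$ with $f,g$ as in Lemma~\ref{divide} and $D=|A/\fa|^s$. By the hypothesis on $\mu$, each $\gamma\in I_K^w$ with $w>u$ satisfies $\gamma y-y\in\fa\cdot\psi[a]$. Thus $\beta(g(y))\le u$, and Lemma~\ref{divide} applies.
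\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $\mathcal E_m\subset\mathcal E$ be the subbundle defined by $\Lambda_m$. Fix $m\ge1$ and set $\mathcal F=\mathcal E_m/\mathcal E_{m-1}$. Let $l$ be the integer with $q^{sl}<m\le q^{s(l+1)}$. By F.\,K.~Schmidt's theorem, the curve has a line bundle $\mathcal L$ of degree $l$. We can write it as $\cO(j\infty-\fa)$ with $\fa\subset A$ prime to $\fpr$. We claim that $H^0(\mathcal F\otimes\mathcal L)=0$.

A global section is the class of an element $\lambda\in\fa\Lambda_m$ such that
\[
\|\lambda-\lambda'\|\le q^{sj\deg\infty}=q^{sl}\,|A/\fa|^s
\]
for some $\lambda'\in F\otimes_A\Lambda_{m-1}$. Since $A_{(\fpr)}$ is $\infty$-adically dense in $F$, we may assume that $a\lambda'\in\Lambda_{m-1}$ for some $a\in A\smallsetminus\fpr$. Set $u=\max\{m-1,\ q^{sl}\}$, so that $\Lambda_u=\Lambda_{m-1}$. Lemma~\ref{short} applies to $\mu=a\lambda-a\lambda'$ and the ideal $a\fa$. It gives $a\lambda\in\Lambda_{m-1}$, so the section is zero.

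It follows that $\chi(\mathcal F)+l\rank\mathcal F\le0$. Hence
\[
q^{-s\chi(\mathcal F)}\ge q^{sl\rank\mathcal F}\ge(m/q^s)^{\rank\mathcal F}.
\]
Taking the product over all $m$ gives $\vol(\Lambda)^s\ge q^{-sn}m_1\cdots m_n$.

For sharpness, choose a Drinfeld $A$-module $\psi$ of rank $s=1$ over some finite field $k$. Let $K=k\lau$ and $\Lambda=\bigoplus_{i\ge0}k\,\pi^{-q^i}$. This is a discrete $A$-submodule, and division by any $\psi_a$ with $a$ nonconstant shows that it is finitely generated. For $j\ge0$ we have $h^0(\mathcal E(j\infty))=d\,(j\deg\infty+1)$. So $n=d$ and $\chi(\mathcal E)=d$. Thus $\vol(\Lambda)^sq^{sn}=1\le\ff(E)$, and both inequalities are equalities.
\end{proof}

\end{document}
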